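\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Minimax and Adaptive Estimation of Linear Functionals\\ of the Marginal Law of a Mixing Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
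\maketitle

\begin{abstract}
We determine how well a linear functional of the marginal law of a mixing process can be estimated. For every dominated convex class of laws, every sequence of mixing coefficients and every sample size, the minimax absolute error equals, up to numerical constants, a modulus of continuity relative to a new variant of the Hellinger distance. The answer is the same under strong mixing and under absolute regularity, and a linear estimator attains it. This extends the theorem of Donoho and Liu to dependent data. We then construct one estimator that is within a factor $\sqrt{\log n}$ of the minimax risk for all mixing rates at once, and within a constant under independence. This factor cannot be improved in general. Higher moments of the error are also treated. Pointwise density estimation and the estimation of a mean serve as examples.
\end{abstract}

\section{Introduction}

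Let $\XX=(X_i)_{i\in\mathbb Z}$ be a process whose terms have a common law $P$, known to lie in a convex set $\cP$. We observe $X_1,\dots,X_n$ and wish to estimate $T(P)$, where $T$ is affine. The value of the density at a point is of this form, and so are a derivative, a deconvolved density at a point, and a mean. For $q\ge1$, the risk of an estimator $\tilde T$ on a family $\mathbf M$ of processes and the minimax risk are
\[
R_q(\tilde T,\mathbf M)=\sup_{\XX\in\mathbf M}\big(\E|\tilde T-T(P)|^q\big)^{1/q},
\qquad R_q^*(\mathbf M)=\inf_{\tilde T}R_q(\tilde T,\mathbf M).
\]

For independent observations the problem has a general solution. Donoho and Liu \cite{DL} showed that the minimax rate is the modulus of continuity of $T$ in Hellinger distance. Juditsky and Nemirovski \cite{JN} and Polyanskiy and Wu \cite{PW} obtained versions with universal constants by convex duality.

For dependent observations, most results treat one problem at a time and give conditions under which the rate of the independent case survives; see \cite{V,TV,CM,GW,AJ}. Optimality then follows from the lower bound for independent data. Bertin and Klutchnikoff \cite{BK} proved such a result for adaptive estimation of a density at a point, assuming geometric weak dependence and a bound on the bivariate laws. They set the goal of one procedure that adapts to as wide a range of dependence as possible. Slower mixing is considered in recent upper bounds for empirical processes \cite{DM} and for the median of means \cite{LT}. We are not aware of a general description of the minimax risk under mixing, or of a procedure that is close to it for every mixing rate.

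This paper provides both, without any condition on the decay of the mixing coefficients. Theorem~\ref{th:minimax} identifies the minimax risk with a modulus of continuity. Its upper bound holds for all strongly mixing processes, stationary or not. Its lower bound uses only stationary absolutely regular ones. Theorem~\ref{th:adapt} gives an estimator that knows nothing about the dependence and loses at most a factor $\sqrt{\log n}$ in absolute error. Theorem~\ref{th:price} shows that this loss is unavoidable in general. Among the consequences, the quantile condition of Doukhan, Massart and Rio \cite{DMR} is necessary and sufficient for a mean to be estimable at rate $n^{-1/2}$ by any method.

Several ingredients are borrowed. The use of a minimax theorem follows \cite{JN,PW}. Our variance bound comes from Rio \cite{Rio93}, and reading it as a weighted second moment goes back to Viennet \cite{V}. Processes that repeat their values are a classical source of counterexamples to limit theorems \cite{DMR,Br}. We also use Rio's coupling \cite{Rio17}, medians over blocks \cite{LO,LT}, and Lepski's principle \cite{Le} in the form of intersecting confidence sets, as in \cite{DLLO}. The new steps are the definition of the modulus, the construction of least favourable processes from the dual of the variance bound, and a selection rule that covers all mixing rates although they are not totally ordered.

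Section~\ref{sec:model} describes the model and the modulus, and Section~\ref{sec:proc} the estimators. The theorems are stated in Section~\ref{sec:results}, applied in Section~\ref{sec:ex} and proved in Section~\ref{sec:proofs}. The lemmas are proved in the appendices.

\section{Model}\label{sec:model}

\subsection{Assumptions}

The observations take values in a measurable space $\cX$. We write $Pg=\int g\,dP$.

\begin{assumption}\label{as:convex}
The set $\cP$ is convex and dominated by a $\sigma$-finite measure. The functional $T$ is affine on $\cP$, and $D=\sup_{\cP}T-\inf_{\cP}T$ is finite.
\end{assumption}

The strong mixing coefficient $\alpha_k(\XX)$ is the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over $t\in\mathbb Z$, $A\in\sigma(X_i,i\le t)$ and $B\in\sigma(X_i,i\ge t+k)$. The coefficient of absolute regularity $\beta_k(\XX)$ is the supremum over $t$ of the total variation distance between the joint law of $(X_i)_{i\le t}$ and $(X_i)_{i\ge t+k}$ and the product of their laws. Thus $\alpha_k\le\beta_k$.

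A \emph{rate} is any nonincreasing sequence $a=(a_k)_{k\ge1}$ in $[0,1]$. We always put $a_0=1$.

\begin{assumption}\label{as:mix}
All the $X_i$ have the same law $P\in\cP$, and $\alpha_k(\XX)\le a_k$ for all $k\ge1$.
\end{assumption}

Let $\bA(a)$ be the family of processes satisfying Assumption~\ref{as:mix}. Let $\bB(a)\subset\bA(a)$ consist of those that are strictly stationary, satisfy $\beta_k(\XX)\le a_k$ for all $k$, and have $\beta_k(\XX)=0$ for large $k$. The rate $a=0$ corresponds to independence.

\subsection{The modulus of continuity}

Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. An \emph{$a$-splitting} of a pair $(P,Q)$ is a finite family $(w_i,\ell_i,P_i,Q_i)$ of weights $w_i\ge0$, integer lengths $\ell_i\ge1$ and probability measures $P_i,Q_i$, not necessarily in $\cP$, such that
\[
P=\sum_iw_iP_i,\qquad Q=\sum_iw_iQ_i,\qquad \sum_{i:\,\ell_i>k}w_i\le a_k\quad\text{for all }k\ge1.
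\]
Its \emph{cost} is $\sum_i (w_i/\ell_i)\,H^2(P_i,Q_i)$. For $x>0$, define
\begin{equation}\label{eq:modulus}
\omega_a(x)=\sup\big\{T(P)-T(Q):\ P,Q\in\cP,\ (P,Q)\text{ has an $a$-splitting of cost at most }1/x\big\}.
\end{equation}
We also use the critical length and the critical mass
\[
m_a(n)=\min\{k\ge1:\ a_k\le k/n\},\qquad \eps_a(n)=m_a(n)/n .
\]
With $m=m_a(n)$ and $\eps=\eps_a(n)$, we have $m\le n$ and
\begin{equation}\label{eq:critical}
a_m\le\eps,\qquad \eps\le2a_k\quad\text{for }1\le k<m .
\end{equation}

\subsection{Comments}

\paragraph{On the assumptions.}
No compactness of $\cP$ and no continuity of $T$ are required. Indirect observations are included, since the image of a convex set under a Markov kernel is convex. A rate need not be summable, or even tend to zero.

\paragraph{On the modulus.}
A splitting describes a process that spends a fraction $w_i$ of its time repeating draws from $P_i$, each up to $\ell_i$ times. About $nw_i/\ell_i$ such draws are seen, which explains the cost. When $a=0$, the least cost is $H^2(P,Q)$ by convexity, and $\omega_0$ is the modulus of Donoho and Liu.

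\paragraph{On the critical length.}
Dependence acts in two ways. Frequent clusters increase the variance, which can be estimated. Clusters of length $m_a(n)$ and total weight $\eps_a(n)$ may be absent from the sample, and act like a contamination. Our adaptive procedure treats these two effects separately.

\section{Estimation procedure}\label{sec:proc}

\subsection{Linear estimators}

For a bounded measurable $g$, let $c(g)$ be the midpoint and $b(g)$ the half-length of the interval $\{T(P)-Pg:P\in\cP\}$. The estimator
\[
\hat T_g=c(g)+\frac1n\sum_{i=1}^ng(X_i)
\]
has bias at most $b(g)$. Let $g_P^*(u)=\inf\{t\ge0:P(|g|>t)\le u\}$, and put
\begin{equation}\label{eq:crit}
V_{a,m}(g)=\sup_{P\in\cP}\sum_{k=0}^{m-1}\int_0^{a_k}g_P^*(u)^2\,du,
\qquad
\Gamma(g;a,m,n)=b(g)+\sqrt{\frac{V_{a,m}(g)}{n}}+\frac mn\|g\|_\infty .
\end{equation}
When $a$ is known, we take a $g$ that nearly minimizes $\Gamma(g;a,m_a(n),n)$.

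\subsection{Selection rule}\label{sec:rule}

Let $K=16\lceil q\rceil$, $n'=\lfloor n/(2K)\rfloor$ and $L=\lceil\log_2n\rceil$. Let $N$ be the largest power of two with $2LN\le n'$. Thus $N$ is of order $n/\log n$. Whenever this rule is used, we assume that $N\ge2$. The sample contains $K$ \emph{stretches} of length $n'$, separated by gaps of length $n'$. Each stretch contains $L$ \emph{segments} of length $N$, separated by gaps of length $N$.

The rule takes as input convex sets $\cP_1\subset\dots\subset\cP_J=\cP$ and powers of two $m_1\le\dots\le m_J\le N/2$. We put $\eps_j=m_j/N$, and write $b_j$, $c_j$, $\Gamma_j$, $\omega_a^{(j)}$, $\bA_j(a)$ for the objects defined with $\cP_j$ in place of $\cP$. We consider two choices.
\begin{enumerate}
\item[(I)] All $\cP_j$ equal $\cP$, and $m_j$ runs through $1,2,4,\dots,N/2$.
\item[(II)] All $m_j$ equal some $m$, and $J\le(N/m)^{1/4}$.
\end{enumerate}

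\paragraph{Candidates.}
Let $\nu_j=\lceil\log_{16}(1/\eps_j)\rceil$. A \emph{profile} of level $j$ is a rate that equals $1$ for $k<m_j16^{-\nu_j}$, vanishes for $k\ge m_j$, and is constant with a value in $\{1,16^{-1},\dots,16^{-\nu_j}\}$ on each range
\[
m_j16^{-i}\le k<m_j16^{1-i},\qquad 1\le i\le\nu_j .
\]
For each profile $a'$, choose a function that minimizes $\Gamma_j(\cdot\,;a',m_j,N)$ to within $D\eps_j$. These functions form a set $\cG_j$. Since profiles are monotone,
\begin{equation}\label{eq:count}
|\cG_j|\le\binom{2\nu_j}{\nu_j}\le4^{\nu_j}\le4\eps_j^{-1/2}.
\end{equation}

\paragraph{Confidence sets.}
Let $g\in\cG_j$. Cut a segment into blocks of length $m_j$. Let $Y_1,\dots,Y_p$ be the averages of $g(X_i)$ over the $p=N/(2m_j)$ odd-numbered blocks, and put
\begin{equation}\label{eq:Y}
\bar Y=\frac1p\sum_{i=1}^pY_i,\qquad \hat s=\frac1p\Big(\sum_{i=1}^p(Y_i-\bar Y)^2\Big)^{1/2}.
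\end{equation}
To the segment we attach the closed interval with centre $c_j(g)+\bar Y$ and half-length
\[
b_j(g)+2^7\hat s+2^{22}\eps_j\|g\|_\infty .
\]
In a given stretch, let $I_j(g)$ be the set of points lying in more than $L/2$ of these $L$ intervals.

\paragraph{Selection.}
In each stretch, find the smallest $j$ for which $\bigcap_{i\ge j}\bigcap_{g\in\cG_i}I_i(g)$ is nonempty, and return the least point of this compact set. If there is no such $j$, return $0$. Let $\bar T$ be the lower median of the $K$ returned values, projected on $[\inf T,\sup T]$.

In case (II), the final estimator is $\hat T=\bar T$. In case (I), let $\hat T_0$ be the estimator with values in $[\inf T,\sup T]$ that Theorem~\ref{th:minimax} below provides for $a=0$. Then $\hat T$ is the point of $[\bar T-2^{32}\omega_0(N),\bar T+2^{32}\omega_0(N)]$ nearest to $\hat T_0$.

\section{Results}\label{sec:results}

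There are three theorems. The first gives the minimax risk when the rate is known. The other two give the price of not knowing it. Assumption~\ref{as:convex} is in force throughout, and $c_q$, $C_q$ denote positive constants that depend only on $q$.

\begin{theorem}\label{th:minimax}
For every rate $a$ and every $n\ge1$,
\begin{equation}\label{eq:q1}
\frac{\omega_a(n)}{192}\le R_1^*(\bB(a))\le R_1^*(\bA(a))\le4\inf_g\Gamma(g;a,m_a(n),n)\le40\,\omega_a(n),
\end{equation}
and some linear estimator $\hat T_g$ has risk at most $40\,\omega_a(n)$. For every $q\ge1$,
\begin{equation}\label{eq:allq}
c_q\big(\omega_a(n)+Da_{2n}^{1/q}\big)\le R_q^*(\bB(a))\le R_q^*(\bA(a))\le C_q\big(\omega_a(n)+Da_{n'}^{1/q}\big).
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:q1}, the modulus can be computed in two ways: from pairs of laws, through \eqref{eq:modulus}, or from a single function $g$, through \eqref{eq:crit}. The two sides of \eqref{eq:allq} differ only by constant factors in the risk and in the sample size. In particular, for linear functionals, neither absolute regularity nor stationarity gives any advantage over strong mixing.
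\end{remark}

\begin{theorem}\label{th:adapt}
In case {\rm(I)}, the estimator $\hat T$ satisfies, simultaneously for all rates $a$,
\begin{equation}\label{eq:adapt}
R_q(\hat T,\bA(a))\le C_q\big(\omega_a(N)+Da_{n'}^{1/q}\big)\le C_q'\big(\sqrt{\log n}\;\omega_a(n)+Da_{n'}^{1/q}\big).
\end{equation}
Moreover, $R_q(\hat T,\bA(0))\le C_qR_q^*(\bA(0))$.

In case {\rm(II)}, simultaneously for all $j\le J$ and all rates $a$ with $m_a(N)=m$,
\begin{equation}\label{eq:nested}
R_q(\hat T,\bA_j(a))\le C_q\big(\omega^{(j)}_a(N)+Dm/N+Da_{n'}^{1/q}\big).
\end{equation}
\end{theorem}

For $q=1$, the last term of \eqref{eq:adapt} can be dropped, because $Da_{n'}\le D\eps_a(n')\le C\omega_a(n)$ by Lemma~\ref{lem:modulus}. Hence, in case (I) and with a numerical constant $C$,
\[
R_1(\hat T,\bA(a))\le C\sqrt{\log n}\;R_1^*(\bB(a))\qquad\text{for every rate }a .
\]

\begin{theorem}\label{th:price}
Let $q\ge1$ and let $n$ be large enough. There are a segment $\cP$ of laws on a three-point set, an affine functional $T$, and a rate $a$ with $a_{n'}=0$, such that every estimator $\tilde T$ satisfies
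\[
R_q(\tilde T,\bB(0))\ge c_q\,n^{1/20}R_q^*(\bA(0))
\qquad\text{or}\qquad
R_q(\tilde T,\bB(a))\ge c_q\sqrt{\log n}\;R_q^*(\bA(a)).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Case (I) shows that protection against all mixing rates costs only a constant factor when the data are in fact independent.
\item Case (II) adds adaptation to smoothness. It needs one piece of information on the dependence, the bound $\alpha_m(\XX)\le m/N$. Indeed, a rate with $a_m\le m/N$ lies below the rate
\begin{equation}\label{eq:flat}
a^\flat_k=\max\big(a_k,(m/N)\one_{k<m}\big),
\end{equation}
for which $m_{a^\flat}(N)=m$. Section~\ref{sec:density} shows that some such information is necessary.
\item Our lower bounds apply to the weak dependence coefficients of \cite{BK}, which are at most $\alpha_k$. Our upper bounds do not cover $\lambda$-dependent processes that fail to be strongly mixing. Additional constraints on the bivariate laws define smaller models, whose minimax risks we do not determine. The numerical constants in Section~\ref{sec:rule} are not meant for practical use.
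\end{enumerate}
\end{remark}

\section{Examples}\label{sec:ex}

Here $m=m_a(n)$, $\eps=\eps_a(n)$ and $\Gamma(g)=\Gamma(g;a,m,n)$ unless stated otherwise. By \eqref{eq:q1}, $\omega_a(n)\asymp\inf_g\Gamma(g)$.

\subsection{The density at a point}\label{sec:density}

Let $\mathcal C^s$ be the set of densities $f\le\mathfrak B$ on $\mathbb R$ whose derivative of order $r=\lceil s\rceil-1$ is H\"older with exponent $s-r$ and constant $\mathfrak L$. Let $T(P)=f(x_0)$. Put
\[
\Psi(h)=\eps+\Big(\frac1n\sum_{k=0}^{m-1}\min(h,a_k)\Big)^{1/2}.
\]
The ratio $\Psi(h)/h$ is decreasing. Let $h_n$ be the root of $h^{s+1}=\Psi(h)$ in $(0,1]$, or $h_n=1$ if there is none. We claim that
\[
\omega_a(n)\asymp h_n^s,
\]
with constants depending only on $s,\mathfrak L,\mathfrak B$.

Take a bounded kernel of order $r$ supported in $[-1,1]$. Its rescaling $g_h$ with bandwidth $h\le1$, centred at $x_0$, satisfies $b(g_h)\le Ch^s$ and $(g_h)^*_P\le Ch^{-1}\one_{[0,Ch]}$. Therefore
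\begin{equation}\label{eq:kernel}
\Gamma(g_h)\le C\big(h^s+\Psi(h)/h\big).
\end{equation}
With $\omega_a(n)\le D$, this gives the upper bound.

Conversely, take a smooth density $f_0$, with law $P_0$, that is constant and positive on $[x_0-1,x_0+1]$ and satisfies the constraints with $\mathfrak L/2$ and $\mathfrak B/2$. Take a small smooth $\psi$ supported in $[-1,1]$, with $\int\psi=0$ and $\psi(0)>0$. Comparing $f_0$ with $f_0+h^s\psi((\cdot-x_0)/h)\in\mathcal C^s$ gives, for every $g$,
\[
h^s\psi(0)\le2b(g)+h^s\|\psi\|_\infty\int_{x_0-h}^{x_0+h}|g| .
\]
So either $b(g)\ge ch^s$, or the last integral is at least $c$. In the second case $\|g\|_\infty\ge c/(2h)$. Also, by the Cauchy--Schwarz inequality and concavity, $\int_0^u(g^*_{P_0})^2\ge c'h^{-2}\min(u,h)$. Thus $\Gamma(g)\ge c''\min(h^s,\Psi(h)/h)$ in both cases, and $h=h_n$ proves the claim.

Solving for $h_n$ gives the following table. For $q>1$ and $a_k=k^{-\gamma}$, the minimax risk has the additional term $n^{-\gamma/q}$.
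\begin{center}
\begin{tabular}{ll}
\toprule
Rate $a_k$ & Order of $\omega_a(n)$\\
\midrule
zero for large $k$ & $n^{-s/(2s+1)}$\\
$\min\{1,\mathfrak c\exp(-\mathfrak ak^{\mathfrak b})\}$ & $\big((\log n)^{1/\mathfrak b}/n\big)^{s/(2s+1)}$\\
$k^{-\gamma}$, $\gamma>1$ & $n^{-s/(2s+1+1/\gamma)}$\\
$k^{-1}$ & $(\log n/n)^{s/(2s+2)}$\\
$k^{-\gamma}$, $0<\gamma<1$ & $n^{-s\gamma/((s+1)(\gamma+1))}$\\
\bottomrule
\end{tabular}
\end{center}
When $\mathfrak b<1$, the second line is slower than the rate $(\log n/n)^{s/(2s+1)}$ of \cite[Theorem 2]{BK}. So the assumption on bivariate laws cannot be removed from that theorem.

\paragraph{Unknown smoothness.}
Fix $s^*>0$. Let $s_j=s^*-(j-1)/\log n$ for as long as this is positive, and let $\cP_j$ be the convex hull of the classes $\mathcal C^s$, $s_j\le s\le s^*$. Use case (II), with $m$ a power of two of order $\exp\sqrt{\log n}$. With a kernel of order $\lceil s^*\rceil-1$, the bound \eqref{eq:kernel} holds on $\cP_j$ with exponent $s_j$, uniformly in $j$. Apply it with the rate \eqref{eq:flat} and sample size $N$, and note that $h^{-1/\log n}\le e$ for $h\ge1/n$. By \eqref{eq:nested}, the risk of $\hat T$ is
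\[
O\Big(\big((\log n)^{1+1/\mathfrak b}/n\big)^{s/(2s+1)}\Big)
\]
for all $s\le s^*$ and all $\mathfrak a,\mathfrak b,\mathfrak c>0$, with no assumption on bivariate laws.

Adaptation to both the smoothness and a completely arbitrary rate is impossible. The reason is the one found by Liu and Gao \cite{LG} under contamination. Let $q=1$, $s<s'$ and $h=n^{-1/(2s+2)}$. Choose $f_0$ as above for both $s$ and $s'$, and now take $\psi\ge0$. Then
\[
f_1=\frac{f_0-h^s\psi((\cdot-x_0)/h)}{1-w}\in\mathcal C^s,\qquad w=h^{s+1}\int\psi\asymp n^{-1/2}.
\]
Apply Lemma~\ref{lem:cluster} to $f_1$ and to the removed bump, the latter with weight $w$ and length $n$. We get a process with marginal density $f_0$ and rate $a_k=4w\one_{k<n}$. With probability at least $(1-w)^2$, its first $n$ terms are an independent sample from $f_1$. So every estimator has risk at least $ch^s=cn^{-s/(2s+2)}$ for this process or for independent draws from $f_1$. The two minimax risks are $O(n^{-s'/(2s'+2)})$ and $O(n^{-s/(2s+1)})$, both smaller by a power of $n$.

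\subsection{The mean under a tail constraint}

Let $P_0$ be a symmetric law on $\mathbb R$ with a density and a finite mean. Let $G=g^*_{P_0}$ for $g(x)=x$. Let $\cP$ be the set of absolutely continuous laws with $P(|x|>t)\le P_0(|x|>t)$ for all $t$, and let $T(P)=\int x\,dP$. Then, with numerical constants,
\begin{equation}\label{eq:mean}
\omega_a(n)\asymp\int_0^\eps G(u)\,du+\Big(\frac1n\sum_{k=0}^{m-1}\int_0^{a_k}G(u\vee\eps)^2\,du\Big)^{1/2}.
\end{equation}

For the upper bound, let $g$ be the projection on $[-G(\eps),G(\eps)]$. For the lower bound, let $g$ be arbitrary, with odd part $g_o$. The laws $(1\pm\sign(x-g_o(x)))P_0$ belong to $\cP$, and comparing them gives $P_0|x-g_o|\le b(g)$. Hence
\[
\int_0^\eps G\le b(g)+\eps\|g\|_\infty,\qquad G(u\vee\eps)\le g^*_{P_0}(u/3)+\frac{3b(g)}{u\vee\eps}.
\]
The second bound uses Markov's inequality and $|g_o(x)|\le\max(|g(x)|,|g(-x)|)$. Since $\int_0^1(u\vee\eps)^{-2}du\le2/\eps$ and $m/\eps=n$, the right side of \eqref{eq:mean} is at most $C\Gamma(g)$.

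It follows that $R_1^*(\bB(a))=O(n^{-1/2})$ if and only if
\[
\sum_{k\ge0}\int_0^{a_k}G(u)^2\,du<\infty .
\]
If the series converges, \eqref{eq:rio} below shows that the sample mean has this rate. Suppose it diverges. If $a_k\to0$, then $\eps\to0$ and every $k$ with $a_k>0$ is eventually less than $m$, so $\sqrt n\,\omega_a(n)\to\infty$ by Fatou's lemma. Otherwise $\eps$, and hence $\omega_a(n)$, stays bounded away from zero. This is the condition of \cite{DMR}, whose sharpness for the central limit theorem was established in \cite{DMR,Br}.

\section{Proofs}\label{sec:proofs}

\subsection{Basic notation}

The letter $C$ denotes constants that depend at most on $q$. Random variables are called \emph{$k$-separated} if they are functions of successive groups of observations, with a gap of at least $k$ indices between consecutive groups.

For finite measures, $H^2$ is positively homogeneous, is subadditive under sums of measures, and satisfies
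\begin{equation}\label{eq:hell}
H^2(\mu,\mu')\le\int\frac{(d\mu-d\mu')^2}{d\mu+d\mu'}\le2H^2(\mu,\mu').
\end{equation}
For probability measures, $H^2$ is subadditive under products and decreases under measurable maps, and $H$ bounds the total variation distance.

We use two published results. Rio's inequality \cite{Rio93} gives, under Assumption~\ref{as:mix} and for $g\in L^2(P)$,
\begin{equation}\label{eq:rio}
|\Cov(g(X_i),g(X_{i+k}))|\le2\int_0^{2\alpha_k}(g_P^*)^2\le4\int_0^{a_k}(g^*_P)^2 .
\end{equation}
Fan's theorem \cite{Fan} states that $\min_g\sup_z\Phi(g,z)=\sup_z\min_g\Phi(g,z)$ when $g$ ranges over a compact convex subset of a Hausdorff topological vector space, $z$ ranges over any convex set, and the real function $\Phi$ is convex and lower semicontinuous in $g$ and concave in $z$. We also use the classical bound $|\Cov(U,U')|\le4\alpha_k\|U\|_\infty\|U'\|_\infty$ for $k$-separated variables.

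\subsection{Auxiliary results}

The first lemma lists the properties of the modulus that we need.

\begin{lemma}\label{lem:modulus}
The modulus $\omega_a(x)$ is nondecreasing in $a$ and nonincreasing in $x$. For $\lambda\ge1$, we have $\omega_a(x/\lambda)\le\sqrt{2\lambda}\,\omega_a(x)$. Moreover, $D\le2\sqrt n\,\omega_a(n)$ and $D\eps_a(n)\le2\omega_a(n)$.
\end{lemma}

The next lemma builds the processes used in all our lower bounds. Let $(w_i,\ell_i,P_i)_{0\le i\le I}$ be weights with sum one, lengths and laws, with $\ell_0=1$ and $w_0\ge1/2$. Put $W_i=w_0+\dots+w_i$. Define $p_0=1$ and, for $i\ge1$, define $p_i$ by $(1-p_i)^{\ell_i}=W_{i-1}/W_i$. Let $\xi_{s,i}$, for $s\in\mathbb Z$ and $0\le i\le I$, be independent. With probability $p_i$, the variable $\xi_{s,i}$ is \emph{active} and drawn from $P_i$. Otherwise it equals a dummy symbol. We say that it \emph{covers} the times $s,\dots,s+\ell_i-1$. Among the active variables covering $t$, take those with the largest $i$, and let $X_t$ be the one with the largest $s$.

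\begin{lemma}\label{lem:cluster}
This process is strictly stationary with marginal law $\sum_iw_iP_i$. It satisfies $\beta_k(\XX)\le4\sum_{i:\ell_i>k}w_i$ for all $k\ge1$, and $\ell_ip_i\le2w_i$ for all $i\ge1$.
\end{lemma}

The next three lemmas hold for any $\XX\in\bA(a)$ and any bounded $g$.

\begin{lemma}\label{lem:moment}
A sum of $\ell\le m$ consecutive terms $g(X_i)$ has variance at most $8\ell V_{a,m}(g)$. If $a_m\le m/n$, then $\E|\hat T_g-T(P)|\le4\Gamma(g;a,m,n)$.
\end{lemma}

\begin{lemma}\label{lem:coupling}
{\rm(a)} Let $Y_1,Y_2,\dots$ be $k$-separated variables with values in an interval of length $\Delta$. On an enlarged space, there are independent variables $Y_l^*$, with $Y_l^*$ distributed as $Y_l$, such that $\E|Y_l-Y_l^*|\le2\Delta a_k$.

{\rm(b)} Consider $M$ events whose indicators are $k$-separated, each of probability at most $\pi$. The probability that at least $M/2$ of them occur is at most $2^M\pi^{M/4}+8a_k$.
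\end{lemma}

The following inequality is of empirical Bernstein type. Its first part uses a single mixing coefficient.

\begin{lemma}\label{lem:interval}
Let $\bar Y$ and $\hat s$ be given by \eqref{eq:Y} with block length $m$. If $a_m\le m/N$, then each of the events
\[
|\bar Y-Pg|>2^7\hat s+2^{22}\frac mN\|g\|_\infty,\qquad\quad \hat s>2^7\sqrt{V_{a,m}(g)/N}
\]
has probability at most $2^{-10}$.
\end{lemma}

The last lemma shows that the profiles represent all rates.

\begin{lemma}\label{lem:profile}
For every rate $a$ and every level $j$, there is $g_j\in\cG_j$ such that
\[
\Gamma_j(g_j;a,m_j,N)\le16\inf_g\Gamma_j(g;a,m_j,N)+D\eps_j .
\]
\end{lemma}

\subsection{Duality}

The following proposition is the core of the paper. It turns the absence of cheap splittings into a good linear estimator.

\begin{proposition}\label{prop:dual}
For every $a$ and $n$, there is a bounded $g$ with $\Gamma(g;a,m_a(n),n)\le10\,\omega_a(n)$.
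\end{proposition}

\begin{proof}
Write $m=m_a(n)$, $\eps=m/n$, $\omega=\omega_a(n)$, $r=4\omega$ and $B=r/\eps$. If $\omega=0$, then $T$ is constant by Lemma~\ref{lem:modulus}, and $g=0$ will do. Assume $\omega>0$.

\step{1} Let $\mathcal Z$ be the set of all $z=(P,Q,\mu_1,\dots,\mu_m)$, where $P,Q\in\cP$ and the $\mu_l$ are nonnegative measures with
\[
\sum_{l=1}^m\mu_l=\bar P:=\frac{P+Q}2,\qquad \sum_{l>k}\mu_l(\cX)\le a_k\quad(1\le k<m).
\]
This set is convex. For $\|g\|_\infty\le B$, define
\[
\Phi(g,z)=T(P)-T(Q)-(P-Q)g+\frac1{nr}\sum_{l=1}^ml\int g^2d\mu_l .
\]
We regard $g$ as an element of $L^\infty$ of the dominating measure, whose balls are weak$^*$ compact. The function $\Phi$ is affine in $z$. It is convex and weak$^*$ lower semicontinuous in $g$, because $\int g^2d\mu_l$ is the supremum over bounded $v$ of $\int(2gv-v^2)d\mu_l$. Steps 2 and 3 prove that
\begin{equation}\label{eq:maxmin}
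\min_g\Phi(g,z)\le r\qquad\text{for every }z\in\mathcal Z .
\end{equation}

\step{2} Fix $z$. Put $\phi=d(P-Q)/d\bar P\in[-2,2]$ and $\sigma=\sum_ll\,d\mu_l/d\bar P\in[1,m]$. Let $A=\{m|\phi|\le2\sigma\}$. Take $g=nr\phi/(2\sigma)$ on $A$ and $g=B\sign\phi$ on $A^c$, so that $|g|\le B$. The function $\phi g-\sigma g^2/(nr)$ equals $nr\phi^2/(4\sigma)$ on $A$, and is at least $B|\phi|/2$ on $A^c$. Therefore
\[
\Phi(g,z)\le T(P)-T(Q)-\omega S,\qquad\text{where}\quad S=n\int_A\frac{\phi^2}\sigma\,d\bar P+\frac2\eps\int_{A^c}|\phi|\,d\bar P .
\]
So \eqref{eq:maxmin} will follow from
\begin{equation}\label{eq:goal}
T(P)-T(Q)\le(4+S)\,\omega .
\end{equation}

\step{3} We prove \eqref{eq:goal} by constructing a splitting. For $1\le l\le m$, put $\ell_l=l$ and $\eta_l=\one_A\,(l\phi/\sigma)\,\mu_l$. Add an index $0$, with
\[
\ell_0=m,\qquad\mu_0=\tfrac12\one_{A^c}|\phi|\,\bar P,\qquad\eta_0=\one_{A^c}\,\phi\,\bar P .
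\]
Write $u_l=\mu_l(\cX)$, and discard the indices with $u_l=0$. From now on, sums include the index $0$. By construction,
\begin{equation}\label{eq:eta}
\sum_l\eta_l=P-Q,\qquad|\eta_l|\le2\mu_l,\qquad\sum_l\frac1{\ell_l}\int\Big(\frac{d\eta_l}{d\mu_l}\Big)^2d\mu_l=\frac Sn .
\end{equation}
Also $\mu_0\le\bar P$ and $u_0\le\eps S/4$. Define the probability measures
\[
P_l=\frac{\mu_l+\frac12\eta_l+\big(u_l-\frac12\eta_l(\cX)\big)\bar P}{2u_l},\qquad
Q_l=\frac{\mu_l-\frac12\eta_l+\big(u_l+\frac12\eta_l(\cX)\big)\bar P}{2u_l}.
\]
Subadditivity, \eqref{eq:hell} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Hl}
2u_lH^2(P_l,Q_l)\le\frac12\int\Big(\frac{d\eta_l}{d\mu_l}\Big)^2d\mu_l+\frac{\eta_l(\cX)^2}{2u_l}\le\int\Big(\frac{d\eta_l}{d\mu_l}\Big)^2d\mu_l .
\end{equation}
Let $\lambda=1/(4+S)$ and $w_l=2\lambda u_l$. Since $\sum_l\eta_l(\cX)=0$ and $\sum_l\mu_l\le2\bar P$,
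\[
\sum_lw_l(P_l-Q_l)=\lambda(P-Q),\qquad\sum_lw_l\frac{P_l+Q_l}2=\lambda\sum_l(\mu_l+u_l\bar P)\le4\lambda\bar P\le\bar P .
\]
Add the nonnegative remainder $\bar P-\lambda\sum_l(\mu_l+u_l\bar P)$ to both sides, as one more component of length $1$. This decomposes the pair
\[
P'=\bar P+\tfrac\lambda2(P-Q),\qquad Q'=\bar P-\tfrac\lambda2(P-Q),
\]
which lies in $\cP$ by convexity. No length exceeds $m$. For $1\le k<m$, \eqref{eq:critical} gives $u_0\le a_kS/2$, so
\[
\sum_{l:\ell_l>k}w_l\le2\lambda(a_k+u_0)\le\lambda(2+S)a_k\le a_k .
\]
We therefore have an $a$-splitting. By \eqref{eq:eta} and \eqref{eq:Hl}, its cost is at most $\lambda S/n\le1/n$. Hence $\lambda(T(P)-T(Q))=T(P')-T(Q')\le\omega$, which is \eqref{eq:goal}.

\step{4} By \eqref{eq:maxmin} and Fan's theorem, there is one $g$ with $\|g\|_\infty\le B$ and $\Phi(g,z)\le r$ for all $z\in\mathcal Z$. Taking $\mu_1=\bar P$ and dropping the nonnegative quadratic term shows that $b(g)\le r/2$.

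Next take $Q=P$. Let $X\sim P$, and let $U$ be a uniform variable on $[0,1]$ with $|g(X)|=g^*_P(U)$ almost surely. Define the $\mu_l$ by
\[
\sum_{l=k+1}^m\mu_l=\Prob(X\in\cdot\,,\ U<a_k),\qquad0\le k<m .
\]
Then $z\in\mathcal Z$ and $\sum_ll\int g^2d\mu_l=\sum_{k<m}\int_0^{a_k}(g_P^*)^2$. So $V_{a,m}(g)\le nr^2$. Altogether, $\Gamma(g;a,m,n)\le r/2+r+r=10\,\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}

\step{1} The upper bounds in \eqref{eq:q1} follow from \eqref{eq:critical}, Lemma~\ref{lem:moment} and Proposition~\ref{prop:dual}.

Consider the upper bound in \eqref{eq:allq}. If $n'=0$, a constant estimator suffices. Otherwise, compute on each of the $K$ stretches the linear estimator designed for $n'$ observations. Let $\tilde T$ be their lower median, projected on $[\inf T,\sup T]$. By Markov's inequality and Lemma~\ref{lem:coupling}(b),
\[
\Prob(|\tilde T-T(P)|>t)\le2^K\big(40\,\omega_a(n')/t\big)^{K/4}+8a_{n'} .
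\]
The error is at most $D$, and $K/4>q$. Integration gives $\E|\tilde T-T(P)|^q\le C\omega_a(n')^q+8D^qa_{n'}$. Finally, $\omega_a(n')\le C\omega_a(n)$ by Lemma~\ref{lem:modulus}.

\step{2} Let $(w_i,\ell_i,P_i,Q_i)_{1\le i\le I}$ be an $a$-splitting of cost at most $1/n$ of a pair $P,Q\in\cP$. Let $\lambda=1/24$. Multiply the weights by $\lambda$, and add the component $(1-\lambda,1,P,P)$ with index $0$. Lemma~\ref{lem:cluster} gives two processes in $\bB(a)$, with marginal laws $P$ and $Q'=(1-\lambda)P+\lambda Q$.

In both processes, the sample is the same function of the variables $\xi_{s,i}$ that cover some time in $[1,n]$. There are $n+\ell_i-1$ of these for each $i$. The two laws of $\xi_{s,i}$ are at squared Hellinger distance $p_iH^2(P_i,Q_i)$, which vanishes for $i=0$. So the squared Hellinger distance between the two samples is at most
\[
\sum_{i\ge1}(n+\ell_i)\frac{2\lambda w_i}{\ell_i}H^2(P_i,Q_i)\le2\lambda(1+2)=\frac14 .
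\]
Their total variation distance is at most $1/2$. Under one of the two processes, any estimator thus makes an error of at least $|T(P)-T(Q')|/2=|T(P)-T(Q)|/48$ with probability at least $1/4$. Hence $R_q^*(\bB(a))\ge\omega_a(n)/192$ for all $q\ge1$.

\step{3} Choose $P,Q\in\cP$ with $T(P)-T(Q)\ge D/2$. Put $Q'=(P+Q)/2$ and $w=a_{2n}/4$. Apply Lemma~\ref{lem:cluster} twice with $I=1$. In both cases, the component of index $1$ has weight $w$, length $2n$ and law $P$. The law of index $0$ is $P$ in the first case and $(Q'-wP)/(1-w)$ in the second. The two processes lie in $\bB(a)$ and have marginal laws $P$ and $Q'$.

Let $\Omega_1$ be the event that some active $\xi_{s,1}$ covers all of $[1,n]$. There are $n+1$ possible values of $s$, so $\Prob(\Omega_1)\ge1-(1-w)^{1/2}\ge w/2$. On $\Omega_1$, the sample depends only on the $\xi_{s,1}$, whose law is the same in both cases. Since $T(P)-T(Q')\ge D/4$, any estimator makes an error of at least $D/8$ with probability at least $w/4$ under one of the two processes. Thus $R_q^*(\bB(a))\ge(D/8)(a_{2n}/16)^{1/q}$. With Step 2, this proves the lower bound in \eqref{eq:allq}.\qed

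\subsection{Proof of Theorem~\ref{th:adapt}}

\step{1} Fix a level $j$, a rate $a$ with $a_{m_j}\le\eps_j$, and a process $\XX\in\bA_j(a)$. Let $g_j$ be given by Lemma~\ref{lem:profile}, and put $\rho=2^{23}\,\Gamma_j(g_j;a,m_j,N)$. We show that
\begin{equation}\label{eq:key}
\Prob(|\bar T-T(P)|>\rho)\le C\eps_j^{\,q}+8a_{n'} .
\end{equation}

For $i\ge j$, we have $P\in\cP_i$ and $a_{m_i}\le\eps_i$. Call the interval attached to a segment and to $g\in\cG_i$ \emph{good} if it contains $T(P)$. For $i=j$ and $g=g_j$, require also that its length be at most $\rho$. By Lemma~\ref{lem:interval}, each interval fails to be good with probability at most $2^{-8}$.

Fix a stretch. Let $\Omega_2$ be the event that, for every $i\ge j$ and every $g\in\cG_i$, more than $L/2$ of the intervals are good. Note that $2^{-L}\le1/n\le\eps_j$ and $a_N\le\eps_j$. By Lemma~\ref{lem:coupling}(b) and \eqref{eq:count},
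\[
\Prob(\Omega_2^c)\le(2^{-L}+8a_N)\sum_{i\ge j}|\cG_i|\le36\,\eps_j\sum_{i\ge j}\eps_i^{-1/2}\le144\,\eps_j^{1/4}.
\]
For the last inequality, the sum is at most $4\eps_j^{-1/2}$ in case (I), and at most $\eps_j^{-3/4}$ in case (II).

On $\Omega_2$, the point $T(P)$ lies in all the sets $I_i(g)$ with $i\ge j$. So the selected level is at most $j$, and the returned value lies in $I_j(g_j)$. Two strict majorities intersect. The returned value therefore lies in a good interval for $g_j$, and is within $\rho$ of $T(P)$.

Now apply Lemma~\ref{lem:coupling}(b) to the $K$ stretches. The probability in \eqref{eq:key} is at most $2^K(144\,\eps_j^{1/4})^{K/4}+8a_{n'}$. Since $K/16\ge q$, this proves \eqref{eq:key}. As the error never exceeds $D$, we obtain
\begin{equation}\label{eq:keyrisk}
R_q(\bar T,\bA_j(a))\le\rho+C\big(D\eps_j+Da_{n'}^{1/q}\big).
\end{equation}

\step{2} In case (II), let $m_a(N)=m$. Lemma~\ref{lem:profile} and Proposition~\ref{prop:dual}, applied to $\cP_j$ and $N$, give $\rho\le C(\omega_a^{(j)}(N)+Dm/N)$. So \eqref{eq:keyrisk} implies \eqref{eq:nested}.

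\step{3} In case (I), let $a$ be any rate and write $m=m_a(N)$. If $m>N/2$, then $D\le4\omega_a(N)$ by Lemma~\ref{lem:modulus}, and there is nothing to prove. Otherwise, choose $j$ with $m\le m_j<2m$. Then $a_{m_j}\le\eps_j$. For every $g$,
\[
V_{a,m_j}(g)\le V_{a,m}(g)+m\,a_m\|g\|_\infty^2\le V_{a,m}(g)+\frac{m^2}N\|g\|_\infty^2 ,
\]
and hence $\Gamma(g;a,m_j,N)\le3\Gamma(g;a,m,N)$. Also $D\eps_j\le4\omega_a(N)$ by Lemma~\ref{lem:modulus}. Lemma~\ref{lem:profile} and Proposition~\ref{prop:dual} now give
\[
\rho\le2^{23}(16\cdot30+4)\,\omega_a(N)\le2^{32}\omega_a(N).
\]
Since $|\hat T-\bar T|\le2^{32}\omega_0(N)\le2^{32}\omega_a(N)$, the first inequality in \eqref{eq:adapt} follows from \eqref{eq:keyrisk}. The second follows from Lemma~\ref{lem:modulus}, because $n/N\le C\log n$.

\step{4} Finally, let $a=0$ in case (I), so that $\eps_j=1/N$. By \eqref{eq:key}, outside an event of probability at most $CN^{-q}$, the interval on which $\hat T_0$ is projected contains $T(P)$. In that case $|\hat T-T(P)|\le|\hat T_0-T(P)|$. In all cases $\hat T$ lies between $\bar T$ and $\hat T_0$, so its error is at most $D$. Therefore
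\[
R_q(\hat T,\bA(0))\le C\omega_0(n)+CD/N\le C'\omega_0(n),
\]
by Lemma~\ref{lem:modulus} and $N\ge\sqrt n/C$. We conclude with the lower bound in Theorem~\ref{th:minimax}.\qed

\subsection{Proof of Theorem~\ref{th:price}}

\step{1} Let $\cX=\{-1,0,1\}$, $h=n^{-1/2}$, $\delta=n^{-1/3}$ and $m=\lceil\sqrt n\rceil$. For $\theta\in[0,1]$, put $T(P_\theta)=\theta$ and
\[
P_\theta(0)=h(1+\theta),\qquad P_\theta(\pm1)=\frac{1-h-h\theta}2\pm\delta\theta .
\]
Let $a_k=8h\one_{k<m}$. For large $n$, we have $m_a(n)=m$ and $a_{n'}=0$. Both $g=\one_{\{0\}}/h$ and $g(x)=x/(2\delta)$ have $b(g)=0$. Use the first for the rate $0$ and the second for the rate $a$. Since $hm\le2$, Theorem~\ref{th:minimax} gives
\[
R_q^*(\bA(0))\le Cn^{-1/4},\qquad R_q^*(\bA(a))\le Cn^{-1/6}.
\]
It is thus enough to show that $R_q(\tilde T,\bB(0))\le n^{-1/5}$ implies $R_q(\tilde T,\bB(a))\ge\theta/4$, where from now on $\theta=n^{-1/6}\sqrt{\log n}/20$.

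\step{2} Put $w=h\theta/(1-h)$. Then $P_\theta=(1-w)Q+w\delta_0$, where $\delta_0$ is the point mass at $0$ and
\[
Q(0)=h,\qquad Q(\pm1)=\frac{1-h}2\pm\frac{\delta\theta}{1-w}.
\]
For large $n$, $\chi^2(Q\|P_0)\le5\delta^2\theta^2=(\log n)/(80n)$. Let $F=\{\tilde T>\theta/2\}$. By Markov's inequality, $P_0^{\otimes n}(F)\le n^{-1/30}$ for large $n$. As in Brown and Low \cite{BL}, the Cauchy--Schwarz inequality gives
\[
Q^{\otimes n}(F)^2\le P_0^{\otimes n}(F)\big(1+\chi^2(Q\|P_0)\big)^n\le n^{-1/30+1/80}\longrightarrow0 .
\]
Apply Lemma~\ref{lem:cluster} to the components $(1-w,1,Q)$ and $(w,m,\delta_0)$. The process lies in $\bB(a)$ and has marginal law $P_\theta$. With probability $(1-w)^{(n+m-1)/m}\to1$, no active $\xi_{s,1}$ covers a time in $[1,n]$. Given this event, the sample has law $Q^{\otimes n}$. So for large $n$ we have $|\tilde T-\theta|\ge\theta/2$ with probability at least $1/2$, and the risk is at least $\theta/4$.\qed

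\appendix

\section{Proof of Lemma~\ref{lem:modulus}}

Monotonicity is clear. Take an $a$-splitting of $(P,Q)$ of cost at most $\lambda/x$, and let $\tau=(2\lambda)^{-1/2}$. Replace each pair $(P_i,Q_i)$ by
\[
\Big(\tfrac{1+\tau}2P_i+\tfrac{1-\tau}2Q_i,\ \tfrac{1-\tau}2P_i+\tfrac{1+\tau}2Q_i\Big).
\]
We obtain an $a$-splitting of a pair in $\cP$. The increment of $T$ is multiplied by $\tau$. By \eqref{eq:hell}, the cost is multiplied by at most $2\tau^2=1/\lambda$. This proves the scaling inequality.

Every pair has a splitting of cost at most $2$, with a single component of length $1$. So $D=\omega_a(1/2)\le2\sqrt n\,\omega_a(n)$.

Finally, let $m=m_a(n)$ and $w=\eps_a(n)/2$. By \eqref{eq:critical}, the components $(1-w,1,P,P)$ and $(w,m,P,Q)$ form an $a$-splitting of $(P,(1-w)P+wQ)$. Its cost is at most $2w/m=1/n$. Hence $wD\le\omega_a(n)$.\qed

\section{Proof of Lemma~\ref{lem:cluster}}

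Stationarity is clear. The probability that no active variable of index greater than $i$ covers $t$ is $\prod_{i'>i}W_{i'-1}/W_{i'}=W_i$. So $X_t$ has index $i$ with probability $w_i$. Given the set of active variables, $X_t$ has the law attached to its index. This gives the marginal law. Moreover,
\[
\ell_ip_i\le\log(W_i/W_{i-1})\le w_i/W_{i-1}\le2w_i .
\]

Let $U=(X_t)_{t\le0}$ and $Z=(X_t)_{t\ge k}$. Let $Z'$ be computed like $Z$ after making inactive all $\xi_{s,i}$ with $s\le0$. Then $Z'$ is independent of $U$. It equals $Z$ unless some active variable covers both $0$ and $k$. This has probability at most
\[
\pi=\sum_{i:\ell_i>k}\ell_ip_i\le2\sum_{i:\ell_i>k}w_i .
\]
Both the law of $(U,Z)$ and the product of the laws of $U$ and $Z$ are within $\pi$ of the law of $(U,Z')$ in total variation. So $\beta_k\le2\pi$.\qed

\section{Proofs of Lemmas~\ref{lem:moment} and~\ref{lem:coupling}}

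\paragraph{Lemma~\ref{lem:moment}.}
The variance bound follows by summing \eqref{eq:rio}. Cut the sample into blocks of length $m$, the last one possibly shorter. Consider the blocks of one parity. Let $S_l$ be the centred sum of $g(X_i)$ over the $l$-th of them, let $n_l$ be its length, and put $S_l'=\E(S_l\mid S_1,\dots,S_{l-1})$. The $S_l-S'_l$ are martingale differences, with variances at most $8n_lV_{a,m}(g)$. Also,
\[
\E|S_l'|=\Cov(\sign S_l',S_l)\le4a_mn_l\|g\|_\infty .
\]
Adding the contributions of the two parities gives
\[
\E\Big|\sum_{i=1}^n\big(g(X_i)-Pg\big)\Big|\le4\sqrt{nV_{a,m}(g)}+4na_m\|g\|_\infty .
\]
It remains to divide by $n$ and add the bias.\qed

\paragraph{Lemma~\ref{lem:coupling}.}
Part (a) is the coupling of \cite[Chapter 5]{Rio17}, and we recall its proof. Let $U_1,U_2,\dots$ be independent uniform variables, independent of $\XX$. Let $\mathcal F_l=\sigma(Y_i,U_i:i<l)$. Let $F_l$ be the distribution function of $Y_l$, and $\tilde F_l$ its conditional distribution function given $\mathcal F_l$. The variable
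\[
\zeta_l=(1-U_l)\tilde F_l(Y_l-)+U_l\tilde F_l(Y_l)
\]
is uniform and independent of $\mathcal F_l$, and $Y_l=\tilde F_l^{-1}(\zeta_l)$ almost surely. The variables $Y_l^*=F_l^{-1}(\zeta_l)$ are therefore independent. For each $t$, the definition of $\alpha_k$ gives $\E|\tilde F_l(t)-F_l(t)|\le2a_k$. Hence
\[
\E|Y_l-Y_l^*|=\int\E|\tilde F_l(t)-F_l(t)|\,dt\le2\Delta a_k .
\]

For (b), apply (a) to the indicators. If $\sum_lY_l\ge M/2$, then $\sum_lY^*_l\ge M/4$ or $\sum_l|Y_l-Y_l^*|\ge M/4$. The first event has probability at most $2^M\pi^{M/4}$, by a union bound over subsets. The second has probability at most $8a_k$, by Markov's inequality.\qed

\section{Proof of Lemma~\ref{lem:interval}}

By Lemma~\ref{lem:moment}, $\E\hat s^2\le p^{-2}\sum_i\Var Y_i\le16V_{a,m}(g)/N$. Markov's inequality gives the bound for the second event.

For the first, let $B=\|g\|_\infty$ and $\kappa=64$. Let $Y_i^*$ be given by Lemma~\ref{lem:coupling}(a). Put $W_i=Y_i-Pg$, $Z_i=Y_i^*-Pg$ and $v=\sum_i\E Z_i^2$. The $Z_i$ are independent, centred and bounded by $2B$. Therefore
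\[
\E\|W-Z\|_1\le4pBa_m\le2B,\qquad\Var\Big(\sum_iZ_i\Big)=v,\qquad\Var\big(\|Z\|_2^2\big)\le4B^2v .
\]
By the inequalities of Markov and Chebyshev, outside an event of probability at most $3\kappa^{-2}\le2^{-10}$,
\[
\|W-Z\|_1\le2\kappa^2B,\qquad\Big|\sum_iZ_i\Big|\le\kappa\sqrt v,\qquad v\le\|Z\|_2^2+2\kappa B\sqrt v .
\]
The last inequality implies $\sqrt v\le\|Z\|_2+2\kappa B$. Writing $\Sigma=|\sum_iW_i|$, we deduce
\[
\Sigma\le\kappa\|W\|_2+(2\kappa^3+4\kappa^2)B\le\kappa p\hat s+\frac{\kappa}{\sqrt p}\Sigma+3\kappa^3B,
\]
where we used $\|W\|_2^2=p^2\hat s^2+\Sigma^2/p$. If $p\ge4\kappa^2$, this gives $\Sigma\le2\kappa p\hat s+6\kappa^3B$. If $p<4\kappa^2$, the same bound follows from $\Sigma\le2pB$. Divide by $p=N/(2m)$, and note that $2\kappa=2^7$ and $12\kappa^3\le2^{22}$.\qed

\section{Proof of Lemma~\ref{lem:profile}}

Write $m=m_j$, $\eps=\eps_j$ and $\nu=\nu_j$, so that $16^{-\nu}\le\eps$. On each of the $\nu$ ranges in the definition of a profile, let $a'$ take the smallest permitted value that is at least the maximum of $a$ on that range. This defines a profile with $a_k\le a_k'$ for $k<m$. If $k$ lies in one of the ranges, every integer of that range is at least $k/16$. Hence $a'_k\le16a_{\lfloor k/16\rfloor}+\eps$.

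Fix $g$ and $P\in\cP_j$. The function $F(u)=\int_0^u(g_P^*)^2$ is nondecreasing and concave on $[0,\infty)$, vanishes at $0$, and is $\|g\|_\infty^2$-Lipschitz. So
\[
F(a_k')\le16F(a_{\lfloor k/16\rfloor})+\eps\|g\|^2_\infty
\]
for $k$ in the ranges, and also for $k=0$. There remain at most $m\eps$ indices $k<m$, each with $F(a'_k)\le\|g\|_\infty^2$. Summing over $k<m$ and taking the supremum over $\cP_j$ gives
\[
V_{a,m}(g)\le V_{a',m}(g)\le256\,V_{a,m}(g)+2m\eps\|g\|_\infty^2 .
\]
Since $m\eps/N=\eps^2$, it follows that
\[
\Gamma_j(g;a,m,N)\le\Gamma_j(g;a',m,N)\le16\,\Gamma_j(g;a,m,N)\qquad\text{for every }g .
\]
The element of $\cG_j$ chosen for $a'$ therefore has the required property.\qed

\begin{thebibliography}{99}\small

\bibitem{AJ} N. Asin and J. Johannes. Adaptive non-parametric estimation in the presence of dependence. arXiv:1602.00531, 2016.

\bibitem{BK} K. Bertin and N. Klutchnikoff. Pointwise adaptive estimation of the marginal density of a weakly dependent process. arXiv preprint, April 2016.

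\bibitem{Br} R. C. Bradley. On quantiles and the central limit question for strongly mixing sequences. \emph{J. Theoret. Probab.} 10, 1997.

\bibitem{BL} L. D. Brown and M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24, 1996.

\bibitem{CM} F. Comte and F. Merlev\`ede. Adaptive estimation of the stationary density of discrete and continuous time mixing processes. \emph{ESAIM Probab. Statist.} 6, 2002.

\bibitem{DM} N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978, 2024.

\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2016.

\bibitem{DL} D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 1991.

\bibitem{DMR} P. Doukhan, P. Massart and E. Rio. The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 1994.

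\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 1953.

\bibitem{GW} I. Gannaz and O. Wintenberger. Adaptive density estimation under weak dependence. \emph{ESAIM Probab. Statist.} 14, 2010.

\bibitem{JN} A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. \emph{Ann. Statist.} 37, 2009.

\bibitem{Le} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 1990.

\bibitem{LO} M. Lerasle and R. I. Oliveira. Robust empirical mean estimators. arXiv:1112.3914, 2011.

\bibitem{LG} H. Liu and C. Gao. Density estimation with contaminated data: minimax rates and theory of adaptation. arXiv:1712.07801, 2017.

\bibitem{LT} A. Lovas and M. Tukora. Robust nonparametric methods for $\alpha$-mixing sequences via median-of-means. arXiv:2610.15974, 2026.

\bibitem{PW} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

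\bibitem{Rio93} E. Rio. Covariance inequalities for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29, 1993.

\bibitem{Rio17} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.

\bibitem{TV} K. Tribouley and G. Viennet. $L_p$ adaptive density estimation in a $\beta$-mixing framework. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34, 1998.

\bibitem{V} G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} 107, 1997.

\end{thebibliography}

\end{document}
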